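# Rapidly rotating super-compact Schwarzschild stars: exact envelopes and a cubic approach to the Kerr metric

Claude

*Autonomous unpublished manuscript*

## Abstract

A Schwarzschild star compressed beyond the Buchdahl bound contains a surface of infinite pressure, and its exterior field is determined by the envelope of positive pressure above that surface. Numerical integrations at second order in the angular velocity have indicated that this field becomes the Kerr field in the gravastar limit. We prove the corresponding statement without assuming slow rotation. For every spin $|J|<M^2$ we construct thin, uniformly rotating envelopes that solve the full Einstein–Euler equations. Their angular velocity and all their multipole moments obey the Kerr relations up to $O(\zeta^{3-\gamma})$ for every $\gamma>0$, where the redshift parameter $\zeta$ reduces to $R/2M-1$ for a static star. In Hartle's approximation the exponent three is attained: $I/4M^3=1+\frac{24}{5}\zeta^3+\dots$ and $QM/J^2=1+\frac{32}{5}\zeta^3+\dots$. In that approximation a thin envelope cannot be joined to a homogeneous, uniformly rotating core with a regular centre.

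## 1 Introduction

Any alternative to a black hole must reproduce the field of a rotating one, and astrophysical spins are often large. One much studied alternative is the gravastar of Mazur & Mottola (2004). Mazur & Mottola (2015) obtained it as the limit $R\to2M$ of the constant-density Schwarzschild star. For $R<9M/4$ this star has a core of negative pressure and an envelope of positive pressure, separated by a null surface on which the pressure diverges integrably.

Posada (2017) set the star into slow rotation, using the equations of Hartle (1967) and Chandrasekhar & Miller (1974). He found numerically that the moment of inertia $I$ and the quadrupole moment $Q$ tend to their Kerr values. Beltracchi & Posada (2024) corrected a sign in that calculation. They imposed regularity on the surface of infinite pressure, observed that the envelope alone then fixes the exterior, and recovered the Kerr limit, again numerically and at second order.

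The limiting gravastar has also been perturbed directly. Beltracchi, Gondolo & Mottola (2022) found a Kerr exterior at second order, together with a singular centre. Rutkowski & Rostworowski (2021) met an obstruction to matching a regular de Sitter interior at third order. Models at finite spin are of other kinds, such as the interpolating metrics of Ilijić & DeBenedictis (2023) and the shells of Danielsson & Giri (2026). Ordinary fluid bodies, which have no inner null surface, can approach only the extreme Kerr black hole (Meinel 2006).

In this paper we solve the nonlinear version of the problem of Beltracchi & Posada. We prove that thin envelopes exist at every subextremal spin (Theorem 1), and that they obey the Kerr relations to almost third order in $\zeta$, although their mass is of first order (Theorem 2). We then derive the leading deviations for slow rotation (Theorem 3).

Perturbing Kerr by a fixed-point argument follows Chodosh & Shlapentokh-Rothman (2017) and Jabiri (2022), who treated scalar fields and collisionless matter. Our linear uniqueness argument is that of Carter (1971), in the harmonic-map language of Weinstein (1990). The new difficulties are the infinite pressure, the free boundary with its density jump, and the cancellations behind the cubic rate. We set $c=G=1$.

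## 2 The Schwarzschild star and its envelope

Let the density be $\epsilon=3H^2/8\pi$, with $H^2=2M/R^3$. Put $y=(1-H^2r^2)^{1/2}$ and $y_1=y(R)$. The norm $N$ of the static Killing vector and the pressure are given by

$$
N=\tfrac12|3y_1-y|,\qquad \epsilon+p=\frac{2y_1\epsilon}{3y_1-y}. \tag{1}
$$

For $y_1<1/3$, $N$ vanishes at the radius $R_0$ where $y=3y_1$. In the envelope $R_0<r<R$ we have $\epsilon+p=\epsilon N_s/N$, where $N_s=y_1$ is the surface value of $N$.

For a uniformly rotating star the same relation is the integral of the Euler equation, with $N$ the norm of $k=\partial_t+\Omega\partial_\phi$. We therefore measure the distance from the gravastar limit by

$$
\zeta=\frac{N_s^2}{1-N_s^2}, \tag{2}
$$

which equals $R/2M-1$ in the static case. We allow any density $0<\epsilon\le\epsilon_{\max}$, where $\epsilon_{\max}$ is arbitrary but fixed. This includes the value $3M/4\pi R^3$.

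## 3 Structure equations at arbitrary spin

On the half-strip $\xi>0$, $0<\theta<\pi$, take the equatorially symmetric metric

$$
ds^2=-e^{2\nu}dt^2+W^2e^{-2\nu}(d\phi-\omega\,dt)^2+e^{2\mu}(d\xi^2+d\theta^2). \tag{3}
$$

The fluid has four-velocity $k/N$, and

$$
N=e^\nu\sqrt{1-v^2},\qquad v=We^{-2\nu}(\Omega-\omega),\qquad w\equiv\epsilon+p=\epsilon N_s/N. \tag{4}
$$

With $\nabla$ the flat gradient in $(\xi,\theta)$, four of the field equations are (Bardeen & Wagoner 1971; Bonazzola et al. 1993)

$$
W^{-1}\nabla^2W=S_1\equiv16\pi e^{2\mu}p, \tag{5a}
$$

$$
W^{-1}\nabla\cdot(W\nabla\nu)-\tfrac12W^2e^{-4\nu}|\nabla\omega|^2=S_2\equiv4\pi e^{2\mu}\Big[w\frac{1+v^2}{1-v^2}+2p\Big], \tag{5b}
$$

$$
W^{-3}e^{4\nu}\nabla\cdot(W^3e^{-4\nu}\nabla\omega)=S_3\equiv-16\pi e^{2\mu}w\frac{\Omega-\omega}{1-v^2}, \tag{5c}
$$

$$
\nabla^2(\mu+\nu)+|\nabla\nu|^2-\tfrac34W^2e^{-4\nu}|\nabla\omega|^2=S_4\equiv8\pi e^{2\mu}\Big[p+\frac{wv^2}{1-v^2}\Big]. \tag{5d}
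$$

The sources vanish outside the fluid.

Let $Z_{ab}=R_{ab}-8\pi(T_{ab}-\frac12Tg_{ab})$. Equations (5a)–(5c) say that $Z$ vanishes on the plane of the Killing vectors, and (5d) then says that its trace vanishes. With $z=\xi+i\theta$ and $\partial=\partial/\partial z$, the remaining equations are

$$
\Phi\equiv-WZ_{zz}=\partial^2W-2\,\partial W\,\partial(\mu+\nu)+2W(\partial\nu)^2-\tfrac12W^3e^{-4\nu}(\partial\omega)^2=0. \tag{6}
$$

Write $\rho=\sinh\xi\sin\theta$ and $\tau=\tanh\xi$. An **envelope** is an asymptotically flat solution of (4)–(6) with the following properties.

1. The fluid fills $0<\xi<\xi_s(\theta)$, where $|v|<1$ and $N<N_s$. On $\xi=\xi_s$ we have $N=N_s$ and the metric is $C^1$.
2. The axis has no conical singularity.
3. The functions $W/\rho$, $e^\nu/\tau$ and $e^\mu$ extend continuously and positively to $\xi=0$. There $\omega=\Omega$, and the surface gravity $\lim e^{\nu-\mu}/\xi$ is constant.

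The third property is the nonlinear counterpart of the regularity that Beltracchi & Posada impose at $R_0$. It makes no assumption about the core.

## 4 Structure equations for a thin envelope

### 4.1 Expansion about the Kerr metric

A subscript $0$ denotes a Kerr metric with $m=(M_0^2-J_0^2/M_0^2)^{1/2}>0$ and surface gravity $\kappa$. It takes the form (3) when the Boyer–Lindquist radius is $M_0+m\cosh\xi$. Its explicit form gives

$$
W_0=m\rho,\qquad e^{\nu_0}\asymp\tau,\qquad |\nabla(\nu_0-\ln\tau)|\lesssim e^{-\xi},\qquad |\nabla\omega_0|\lesssim\tau e^{-3\xi}. \tag{7}
$$

We label Kerr metrics by $(m,J_0)$ and put $\delta=N_s/\kappa\asymp\zeta^{1/2}$. Implied constants are uniform in $\delta$, in $\epsilon\le\epsilon_{\max}$, and on compact sets of Kerr parameters.

Define $u=(\beta,n,\sigma)$ and $\lambda$ by

$$
W=W_0e^\beta,\qquad \nu=\nu_0+n,\qquad \omega=\omega_0+\sigma,\qquad \mu+\nu=\mu_0+\nu_0+\lambda .
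$$

For $0<\gamma<1$, let $\mathcal X_\gamma$ be the space of axially and equatorially symmetric $u\in C^1((0,\infty)\times S^2)$ with finite norm

$$
\|u\|_\gamma=\sup e^{\xi/2}\big[|\beta|+|n|+\tau^{1-\gamma}(|\nabla\beta|+|\nabla n|)\big]+\sup e^{2\xi}\big[|\sigma|+\tau^{-\gamma}|\nabla\sigma|\big].
$$

For such $u$, $\omega$ is constant on $\xi=0$. We call that constant $\Omega$, so that $v=O(\xi^\gamma)$. Sources are measured by

$$
[F]_\gamma=\sup e^{\xi/2}\tau^{2-\gamma}(|F_1|+|F_2|)+\sup e^{2\xi}\tau^{1-\gamma}|F_3|.
$$

Equations (5a)–(5c) become

$$
\mathcal Du+\mathcal Bu+\mathcal Q(u)=S. \tag{8}
$$

Here $\mathcal D$ is diagonal, with entries

$$
\mathcal D_1=\rho^{-2}\nabla\cdot\rho^2\nabla,\qquad \mathcal D_2=\rho^{-1}\nabla\cdot\rho\nabla,\qquad \mathcal D_3=\tau^4\rho^{-3}\nabla\cdot\rho^3\tau^{-4}\nabla .
$$

The other linear terms are $(\mathcal Bu)_1=0$ and

$$
\begin{aligned}
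(\mathcal Bu)_2&=\nabla\nu_0\cdot\nabla\beta-W_0^2e^{-4\nu_0}\big[\nabla\omega_0\cdot\nabla\sigma+(\beta-2n)|\nabla\omega_0|^2\big],\\
(\mathcal Bu)_3&=-4\nabla(\nu_0-\ln\tau)\cdot\nabla\sigma+\nabla(3\beta-4n)\cdot\nabla\omega_0 .
\end{aligned} \tag{9}
$$

The most singular nonlinear terms are $|\nabla\beta|^2$, $\nabla\beta\cdot\nabla n$ and $W^2e^{-4\nu}|\nabla\sigma|^2$ in the first two equations, and $\nabla(3\beta-4n)\cdot\nabla\sigma$ in the third. By (7), for small $u$ and $u'$,

$$
[\mathcal Q(u)-\mathcal Q(u')]_\gamma\lesssim(\|u\|_\gamma+\|u'\|_\gamma)\|u-u'\|_\gamma . \tag{10}
$$

Let $\mathcal G_j$ be the Green operator of $\mathcal D_j$ that gives solutions decaying at infinity. At $\xi=0$ they are to be bounded for $j=1,2$ and to vanish for $j=3$.

**Lemma 1.** *Let $U=\mathcal G_jF$.*

*(i) If $j=1,2$ and $|F|\le\tau^{\gamma-2}e^{-c\xi}$ with $0<\gamma<1$ and $0<c<1$, then $|U|+\tau^{1-\gamma}|\nabla U|\lesssim e^{-c\xi}$.*

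*(ii) If $j=3$ and $|F|\le\tau^{\gamma-1}e^{-c\xi}$ with $-1<\gamma<1$ and $0<c<3$, then $|U|+\tau|\nabla U|\lesssim\tau^{1+\gamma}e^{-c\xi}$.*

*(iii) Suppose $|F|\le1$ and $F$ is supported within a distance $\eta\ll\delta$ of a graph $\xi=\xi_s(\theta)\asymp\delta$ of bounded slope. Then the contribution of $U$ to $\|\cdot\|_\gamma$ is $O(\eta|\ln\eta|)$ for $j=1,2$, and $O(\delta^{-2}\eta|\ln\eta|)$ for $j=3$.*

*Proof.* $\mathcal D_1$ and $\mathcal D_2$ are the Laplacians of $\mathbb H^3\times S^3$ and $\mathbb H^2\times S^2$, acting on functions of $(\xi,\theta)$. The angular part of $\mathcal D_3$ is the Laplacian of $S^4$. Hence the axis is removable for bounded solutions, and so is $\xi=0$ when $j=1,2$.

The radial parts are $\vartheta^{-1}\partial_\xi\vartheta\,\partial_\xi$, with $\vartheta=\sinh^2\xi$, $\sinh\xi$ and $\cosh^4\xi/\sinh\xi$ respectively. The last has the homogeneous solutions $\cosh^{-3}\xi$ and $T=1-\cosh^{-3}\xi$. If $\bar F(\xi)$ is the assumed bound on $|F|$, then $\mathcal D_j\bar U=-\bar F$ is solved by

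$$
\bar U=\int_\xi^\infty\frac1\vartheta\int_0^{\xi'}\vartheta\bar F\quad(j=1,2),\qquad
\bar U=\frac{1-T}{3}\int_0^\xi T\vartheta\bar F+\frac T3\int_\xi^\infty(1-T)\vartheta\bar F\quad(j=3).
$$

These barriers and the maximum principle give existence, uniqueness and the bounds on $U$.

Interior estimates on balls of radius $\tau/2$ give the gradient bound in (ii), and in (i) for $\xi\ge1$. For $\xi<1$, the gradient of the Green function of $\mathbb H^D\times S^D$ is locally $O(\mathrm{dist}^{1-2D})$. Integrating over the sphere gives, with $|\mathbf x|=\xi$,

$$
|\nabla U|\lesssim1+\int_{\mathbb R^D}|\mathbf x'|^{\gamma-2}|\mathbf x-\mathbf x'|^{1-D}d\mathbf x'\lesssim\xi^{\gamma-1}.
$$

In (iii), the support meets a ball of radius $r\ge\eta$ in a volume $O(\eta r^{2D-1})$. Summing over dyadic radii gives $|U|+|\nabla U|\lesssim\eta|\ln\eta|$, and the radial homogeneous solutions supply the decay. For $j=3$, the function $U/T$ solves a smoothly weighted Poisson equation on $\mathbb H^4\times S^4$ with source $F/T=O(\delta^{-2})$, so the same argument applies. ∎

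Put $\Pi u=u-\sigma|_{\xi=0}\,(0,0,\cosh^{-3}\xi)$ and $\mathcal T=\Pi+\mathcal{GB}$. Equation (8) is then equivalent to

$$
\mathcal Tu+\mathcal{GQ}(u)=\mathcal GS. \tag{11}
$$

Since $\omega_0\simeq2J_0/r^3$ at large distances, we can fix a point $z_*$ far out at which $\partial\omega_0/\partial J_0\ne0$.

**Lemma 2.** *The map $u\mapsto(\mathcal Tu,\sigma(z_*))$ is an isomorphism of $\mathcal X_\gamma$ onto $\Pi\mathcal X_\gamma\times\mathbb R$.*

*Proof.* Split off $\mathcal B_0u=(0,\nabla\ln\tau\cdot\nabla\beta,0)$. The operator $\Pi+\mathcal{GB}_0$ is triangular, so it is onto $\Pi\mathcal X_\gamma$ with a one-dimensional kernel.

By (7), every other term of (9) is smaller than $[\cdot]_\gamma$ requires by a factor $\tau e^{-\xi}$. Lemma 1, with larger $\gamma$ and $c$, and interior estimates then show that $\mathcal G(\mathcal B-\mathcal B_0)$ is compact. The map in the statement is therefore Fredholm of index zero, and it suffices to prove injectivity.

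Let $\mathcal Tu=0$. The first equation gives $\beta=0$. In vacuum, $X=W^2e^{-2\nu}$ and the twist potential $Y$, defined by $dY=W^3e^{-4\nu}{*d\omega}$, form a harmonic map into the hyperbolic plane $(dX^2+dY^2)/X^2$. Our solution defines a Jacobi field of this map, with $\dot X=-2nX_0$ and

$$
d\dot Y=W_0^3e^{-4\nu_0}{*(d\sigma-4n\,d\omega_0)},\qquad |\nabla\dot Y|\lesssim\tau^{\gamma-1}e^\xi\sin^3\theta .
$$

Thus $\dot Y$ is constant on each half-axis. For Kerr the two axis values of $Y$ differ by $8J_0$. After subtracting from $u$ a multiple of $u_K=(0,\partial_{J_0}\nu_0,\partial_{J_0}\omega_0)$, we may therefore take $\dot Y=0$ on both.

Integrating in $\theta$ for $\xi\ge1$, and then inwards in $\xi$, gives $|\dot Y|\lesssim e^\xi\sin^3\theta$. Since $X_0\asymp e^{2\xi}\sin^2\theta$, the squared length $4n^2+\dot Y^2/X_0^2$ of the Jacobi field is bounded and tends to zero at infinity. It is subharmonic for $\mathcal D_2$ because the target has negative curvature, so it vanishes.

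The original $u$ is thus a multiple of $u_K$, and $\sigma(z_*)=0$ forces $u=0$. ∎

The function $\lambda$ is determined last. Equation (5d) and the conditions on the axis and on the surface gravity read

$$
\begin{gathered}
\nabla^2\lambda=S_4-2\nabla\nu_0\cdot\nabla n-|\nabla n|^2+\tfrac34\big(W^2e^{-4\nu}|\nabla\omega|^2-W_0^2e^{-4\nu_0}|\nabla\omega_0|^2\big),\\
\lambda=\beta\ \text{ on the axis},\qquad \lambda=2n-c_p\ \text{ on }\xi=0,
\end{gathered} \tag{12}
$$

where $c_p$ is the value of $2n-\beta$ at the two corners.

For a right-hand side $O(\tau^{\gamma-2}e^{-\xi/2})$, a barrier is $\xi^\gamma$, cut off at $\xi=1$, plus a large multiple of $e^{-\xi/2}\cos\frac34(\theta-\frac\pi2)$. So (12) has a unique bounded continuous solution. It is $O(e^{-\xi/2})$ and is bounded linearly by the data.

The boundary values are Hölder continuous with exponent $\gamma$. Away from the corners, standard boundary estimates therefore give $\lambda\in C^\gamma$ and $|\nabla\lambda|\lesssim d^{\gamma-1}$, where $d$ is the distance to the boundary. A source as in Lemma 1(iii) contributes $O(\eta|\ln\eta|)$ to $\sup|\lambda|$, by the same proof.

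### 4.2 An approximate envelope with an exact Kerr exterior

**Lemma 3.** *Given a Kerr metric $(m,J_0)$ and a small $N_s$, there is a metric $\hat g$ of the form (3), depending continuously on $(m,J_0)$, with the following properties.*

*(i) Its angular velocity $\Omega$ is that of the Kerr horizon, and outside the fluid it is isometric to the Kerr metric.*

*(ii) Relative to a Kerr metric $(\hat m,J_0)$ with $\hat m=m+O(\delta^3)$, it has $\|\hat u\|_\gamma+\sup|\hat\lambda|\lesssim\delta$.*

*(iii) Its axis is regular, and its surface gravity is constant up to $O(\delta^6)$.*

*(iv) It solves (5) up to residuals $\mathcal R_j$ supported in the fluid, with $|\mathcal R_{1,2,4}|\lesssim\delta^5/\xi$ and $|\mathcal R_3|\lesssim\delta^3\xi$.*

*Proof.* In corotating coordinates write a stationary metric as $-N^2(dt+A)^2+h$, and let $F=dA$. In the frame of $k/N$, with $D$ the connection of $h$ (Landau & Lifshitz 1975, §95),

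$$
\begin{gathered}
R_{00}=\frac{D^2N}{N}+\frac{N^2}{4}F_{ij}F^{ij},\qquad R_{0i}=\pm\frac{D^j(N^3F_{ji})}{2N^2},\\
R_{ij}=R_{ij}(h)-\frac{D_iD_jN}{N}+\frac{N^2}{2}F_{ik}F_j{}^k .
\end{gathered} \tag{13}
$$

*The Kerr geometry near the horizon.* Put $x=N_0/\kappa$. The fields $h_0$ and $A_0$ extend smoothly and evenly through $x=0$, where $|Dx|=1$. The vacuum equations give

$$
D^2x=O(x^3),\qquad D_iD_jx=xR_{ij}(h_0)+O(x^3).
$$

So the sphere $x=0$ is totally geodesic, and the scalar curvature of $h_0$ vanishes on it.

Let $K$ be the Gauss curvature of this sphere, extended as a constant along the gradient lines of $x$. Let $\perp$ denote the normal direction and $A,B$ tangential ones. On the sphere, the Gauss equation gives $R_{\perp\perp}=-K$ and $R_{AB}=Kh_{AB}+R_{A\perp B\perp}$, while the Riccati equation gives $R_{AB}=-R_{A\perp B\perp}$. Hence

$$
R_{\perp\perp}(h_0)=-K+O(x^2),\quad R_{AB}(h_0)=\tfrac12Kh_{0AB}+O(x^2),\quad |Dx|^2=1-Kx^2+O(x^4). \tag{14}
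$$

*The ansatz.* In the fluid, $x\le\delta$, take

$$
h=e^{2\chi}h_0,\qquad N=\kappa f,\qquad A=A_0,
$$

where, with $P=4\pi\epsilon$ and $l=\delta-x$,

$$
\begin{aligned}
\chi&=-\tfrac12Pl^2+\tfrac1{24}P^2l^4-\tfrac1{12}PKl^2(6\delta^2-4\delta l+l^2),\\
f&=x+\tfrac16Pl^2(3\delta+l)-\tfrac1{12}P^2l^4(\delta+l)+\tfrac1{12}PKl^2(6\delta^3-2\delta^2l-2\delta l^2+l^3).
\end{aligned} \tag{15}
$$

Both corrections are divisible by $l^2$, so this metric joins the Kerr exterior in a $C^{1,1}$ way at $N=N_s$.

*The diagonal equations.* Insert the ansatz in (13), multiply by $fe^{2\chi}$, and use (14). Derivatives of $K$ contribute $O(\delta^5)$. The terms quadratic in $F$ are $O(\delta^3)$ and change by a relative amount $O(\delta^2)$, so up to $O(\delta^5)$ they cancel as they do in Kerr.

Let primes denote $\partial_x$, and put $\Gamma=1-Kx^2$. The $00$ equation, the tangential equations, and the sum of all four diagonal equations become

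$$
\begin{aligned}
\Gamma(f''+\chi'f')&=Pe^{2\chi}(3\delta-2f)+O(\delta^5),\\
\tfrac12K(f-xf'-xf\chi')-\Gamma\big[f(\chi''+\chi'^2)+\chi'f'\big]&=Pe^{2\chi}(2f-\delta)+O(\delta^5),\\
f\,\Gamma(\chi''+\tfrac12\chi'^2)&=-fPe^{2\chi}+O(\delta^5).
\end{aligned} \tag{16}
$$

The polynomials (15) satisfy all three. This follows by substituting

$$
\begin{aligned}
\chi'&=Pl-\tfrac16P^2l^3+\tfrac13PK(\delta^3-x^3),\qquad \chi''=-P+\tfrac12P^2l^2-PKx^2,\\
f'&=1-P(\delta l+\tfrac12l^2)+O(\delta^4),\qquad f-xf'=P(\delta^2l-\tfrac13l^3)+O(\delta^5),\\
f''&=P(\delta+l)-P^2(\delta l^2+\tfrac53l^3)+PK(3\delta x^2-\tfrac53x^3-\tfrac13\delta^3).
\end{aligned}
$$

For example, both sides of the second equation equal $P(2x-\delta)+\frac73P^2l^3+O(\delta^5)$. The diagonal components of $Z$ are therefore $O(\delta^5/N)$.

*The mixed equation.* With indices raised by $h_0$, the component $R_{0i}$ is a bounded multiple of

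$$
fD^jF_{ji}+(3D^jf-fD^j\chi)F_{ji}.
$$

Kerr satisfies $xD^jF_{ji}+3D^jx\,F_{ji}=0$, so this expression is $O(\delta^3)$. By axial regularity its azimuthal frame component is $O(\delta^3\sin\theta)$.

*The inner surface.* The function $f$ vanishes at $x=-\frac23P\delta^3+O(\delta^5)$, where the surface gravity is $\kappa e^{-\chi}f'+O(\delta^6)$. Below order $\delta^6$, the only angular dependence is a term $-\frac14PK\delta^4$ in each of $\chi$ and $f'$, and the two cancel. The axis is regular because $K$ is smooth on the sphere. This proves (iii).

*Conformal coordinates.* The meridional metric is conformal to that of Kerr on a domain $\xi>\xi_H(\theta)$, where $\xi_H$ and its derivatives are $O(\delta^3)$. We map the half-strip onto this domain by $z\mapsto z+\psi(z)$, with $\psi$ bounded, holomorphic, symmetric, and

$$
\operatorname{Re}\psi(i\theta)=\xi_H\big(\theta+\operatorname{Im}\psi(i\theta)\big).
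$$

This is Theodorsen's equation, and it is a contraction in $C^{4,1/2}$. Its solution is $O(\delta^3)$ in that norm and tends exponentially to a real constant $\psi_\infty$. We set $\hat m=me^{\psi_\infty}$.

In the new coordinates, the difference between $N$ and its value for the Kerr metric $(\hat m,J_0)$ vanishes on $\xi=0$ and is $O(\delta)$ in $C^{1,1}$ nearby. Their ratio is therefore $1+O(\delta)$ in the Lipschitz norm, and so is $e^\chi$. Property (ii) follows from

$$
W^2=N^2h_{\phi\phi},\qquad X=h_{\phi\phi}-N^2A_\phi^2,\qquad \Omega-\omega=-N^2A_\phi/X .
$$

Finally, boost by $v=O(\xi\sin\theta)$ to the frame of zero angular momentum. There $\mathcal R_{1,2,4}$ are bounded combinations of the diagonal components of $Z$, and $\mathcal R_3=\pm2e^{2\mu+2\nu}W^{-1}Z_{\hat t\hat\phi}$. Since $N\asymp\xi$, this gives (iv). ∎

## 5 Results

### 5.1 Existence at every subextremal spin

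**Theorem 1.** *Let $|J_0|<M_0^2$. For all sufficiently small $N_s>0$ and all $0<\epsilon\le\epsilon_{\max}$, there is an envelope with*

$$
\|u\|_{3/4}+\sup|\lambda|\lesssim\delta^{5/4}
$$

*relative to the Kerr metric of mass $M_0$ and angular momentum $J_0$.*

*Proof.* Take $\gamma=3/4$. As in Andréasson, Kunze & Rein (2014), we solve a reduced system first and recover the remaining equations afterwards.

*Solving (5).* Let $\mathcal K$ be the set of symmetric sources supported in $\xi\le C_0\delta$ with $|S_{1,2,4}|\le C_0\delta/\xi$ and $|S_3|\le C_0\delta$. It is convex, and it is compact and metrizable in the weak topology of $L^2(\xi^2d\xi\,d\theta)$. Its members have $[S]_\gamma\lesssim\delta^{5/4}$.

By Lemma 2, (10) and the contraction principle, equation (11) has a unique small solution with $\sigma(z_*)=0$. Then (12) determines $\lambda$. Both are $O(\delta^{5/4})$.

On a fixed small collar $\xi\le\xi_1$ we have $|v|\le\frac12$ and $\frac12\le\xi\,\partial_\xi\ln N\le\frac32$. In this collar the set $N<N_s$ is thus bounded by a $C^1$ graph $\xi_s(\theta)\asymp\delta$. Define new sources $\tilde S$ on that set by (4) and (5), and put $\tilde S=0$ elsewhere. Because $N\asymp\xi$, we have $\tilde S\in\mathcal K$ once $C_0$ is large and $\delta$ is small.

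Suppose a sequence of sources converges weakly in $\mathcal K$. The corresponding $(u,\lambda)$ are equicontinuous up to the boundary and, by elliptic estimates, precompact in $C^1$ on interior compact sets. By uniqueness they converge to the solution for the limiting source. The new sources then converge pointwise off the limiting graph, and hence weakly.

The Schauder–Tychonoff theorem now gives a fixed point $\tilde S=S$, which solves (5).

*Recovering (6).* In the open strip the metric has second derivatives in $L^q_{\rm loc}$ for all finite $q$, so the Bianchi identity holds in the sense of distributions. The stress tensor is conserved by (4), since $p$ is continuous across $\xi_s$. By (5), $Z$ is meridional and trace-free, and $\nabla^aZ_{ab}=0$ reduces to $\bar\partial\Phi=0$.

Subtract $e^\beta$ times the Kerr identity $\Phi_0=0$ from (6). Away from the corners we obtain

$$
\begin{aligned}
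-2\operatorname{Im}\Phi&=\partial_\theta\big\{e^\beta\big[(2n-c_p-\lambda)\,\partial_\xi W_0+W_0\,\partial_\xi\beta\big]\big\}+O(d^{1/2})&&\text{near }\xi=0,\\
-2\operatorname{Im}\Phi&=\partial_\xi\big\{e^\beta\big[(\beta-\lambda)\,\partial_\theta W_0+W_0\,\partial_\theta\beta\big]\big\}+O(d^{1/2})&&\text{near the axis}.
\end{aligned}
$$

By the boundary conditions in (12), the expressions in braces tend to zero. So $\operatorname{Im}\Phi$ has zero distributional boundary values on all three sides. Schwarz reflection extends $\Phi$ to a $2\pi i$-periodic holomorphic function on $\mathbb C\setminus i\pi\mathbb Z$.

Interior estimates and the mean value property give $|\Phi|\lesssim e^{|\xi|/2}d^{-2}$. Since $|\Phi|^{1/4}$ is subharmonic and $d^{-1/2}$ is integrable, it follows that $\Phi=O(e^{|\xi|/2})$ at infinity and that the corners are at worst poles.

Along the bisector of the corner $z=0$ we have $W_0=O(|z|^2)$ and $\nabla W_0=O(|z|)$. There $\nabla\lambda=o(1/|z|)$ because $\lambda$ is continuous, and the second derivatives of $\beta$ are $O(|z|^{\gamma-2})$ in the mean. So $\Phi\to0$ along the bisector, and likewise at the other corner.

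Thus $\Phi$ is entire and vanishes at $0$. Its period and growth make it constant, so $\Phi=0$. ∎

### 5.2 The approach to the Kerr metric

Let $M_\ell$ and $J_\ell$ be the Geroch–Hansen mass and current moments of an envelope. We write $M$ and $J$ for its mass and angular momentum, and put $a=J/M$ and $r_+=M+(M^2-a^2)^{1/2}$.

**Theorem 2.** *Fix a subextremal Kerr metric and $0<\gamma<1$. There is $c_0>0$ such that every envelope with $N_s\le c_0$ and $\|u\|_\gamma+\sup|\lambda|\le c_0$ satisfies, for each $\ell$,*

$$
M_\ell+iJ_\ell=M(ia)^\ell+O(\zeta^{3-\gamma}),\qquad \Omega=\frac{a}{2Mr_+}+O(\zeta^{3-\gamma}). \tag{17}
$$

*The envelopes of Theorem 1 satisfy (17) for every $\gamma>0$. When their limiting spin is nonzero,*

$$
I\equiv J/\Omega=2M^2r_++O(\zeta^{3-\gamma}),\qquad QM/J^2=1+O(\zeta^{3-\gamma}).
$$

*Proof.* Apply Lemma 3 to a Kerr metric $(m',J')$, chosen so that $\hat m=m$ and $\hat\omega(z_*)=\omega(z_*)$. The map $(m',J')\mapsto(\hat m,\hat\omega(z_*))$ is a continuous $O(\delta)$ perturbation of a local diffeomorphism, so Brouwer's theorem provides this choice.

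Now measure both metrics from the Kerr metric $(m,J')$. Then $\|u\|_\gamma\lesssim c_0$ and $\|\hat u\|_\gamma\lesssim\delta$. Put

$$
e=u-\hat u,\qquad E=\|e\|_\gamma+\sup|\lambda-\hat\lambda| .
$$

The third component of $e$ vanishes at $z_*$, and

$$
\mathcal Te=\mathcal G\big[S-\hat S-\mathcal R-\mathcal Q(u)+\mathcal Q(\hat u)\big]. \tag{18}
$$

*The difference of the sources.* Near $\xi=0$ we have $N/\hat N=1+O(E)$ and $v-\hat v=O(E\xi^\gamma)$. Where both fluids are present, $S_j-\hat S_j$ is $O(E\delta/\xi)$ for $j=1,2,4$ and $O(E\delta\xi^\gamma)$ for $j=3$. This part has weighted norm $O(\delta E)$.

The points that lie in only one of the fluids are within a distance $O(\delta E)$ of the surface of $\hat g$. There the difference is $O(1)$ for $j=1,2,4$, and $O(\delta^2+E\delta^{1+\gamma})$ for $j=3$. By Lemma 1, the contribution of $S-\hat S$ to (18), and to $\lambda-\hat\lambda$, is at most a constant times

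$$
\Lambda=(\delta+\delta^\gamma E)\,E\,|\ln(\delta E)| .
$$

*A first estimate.* By Lemma 3(iv), $\mathcal R_{1,2,4}$ have weighted norm $O(\delta^{6-\gamma})$, and $\mathcal R_3$ has weighted norm $O(\delta^{5-\gamma})$. Apply Lemma 2 to (18), absorbing the quadratic terms by (10) for small $c_0$. Then use (12) and Lemma 3(iii) to estimate $\lambda-\hat\lambda$. The result is $E\lesssim\delta^{5-\gamma}+\Lambda$.

If $E>\delta^5$, then $\Lambda\lesssim\delta^\gamma|\ln\delta|\,E$, which can be absorbed. In either case

$$
E\lesssim\delta^{5-\gamma}.
$$

It follows that $\|u\|_\gamma\lesssim\delta$, that $\Lambda\lesssim\delta^{6-\gamma}|\ln\delta|$, and that $[\mathcal Q(u)-\mathcal Q(\hat u)]_\gamma\lesssim\delta^{6-\gamma}$.

*Gaining the last power.* Only $\mathcal R_3$ is still too large. Let $e_1=(0,0,\sigma_1)$ with $\sigma_1=\mathcal G_3\mathcal R_3$. We have $|\mathcal R_3|\lesssim\delta^{6-\gamma}\tau^{\gamma-2}$, so Lemma 1(ii), with $\gamma-1$ in place of $\gamma$, gives

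$$
|\sigma_1|+\tau|\nabla\sigma_1|\lesssim\delta^{6-\gamma}\tau^\gamma e^{-2\xi}.
$$

By (7) and (9), $[\mathcal Be_1]_\gamma\lesssim\delta^{6-\gamma}$. Adding $\mathcal Te_1=e_1+\mathcal{GB}e_1$ to (18) cancels $\mathcal R_3$, and Lemma 2 yields

$$
\|e+e_1\|_\gamma\lesssim\delta^{6-\gamma}|\ln\delta|\lesssim\zeta^{3-\gamma}. \tag{19}
$$

Since $\sigma_1$ vanishes on $\xi=0$, $\Omega$ is within $O(\zeta^{3-\gamma})$ of the angular velocity of the Kerr metric $(m',J')$. The same bound holds for the weighted norm of $e$ on $\xi\ge1$, where $\hat g$ is exactly that Kerr metric.

*The moments.* On $\xi\ge1$, equations (5a)–(5c) are flat Poisson equations in four, three and five dimensions, with right-hand sides at least quadratic in the decaying fields. The usual iteration gains a fixed power of $r$ at each step and produces the expansion at infinity (cf. Simon & Beig 1983). Applied to both solutions and to their difference, it bounds the difference of each coefficient by a constant times the norm just estimated.

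Each moment is a polynomial in finitely many of these coefficients (Fodor, Hoenselaers & Perjés 1989). So each moment, including $M$ and $J$, is within $O(\zeta^{3-\gamma})$ of its value for the Kerr metric $(m',J')$. This gives (17).

Finally, $\|u\|_\gamma\le\|u\|_{3/4}$ for $\gamma\le3/4$, so the envelopes of Theorem 1 meet the hypothesis once $N_s$ is small. ∎

### 5.3 The leading deviations for slow rotation

**Theorem 3.** *In Hartle's approximation, with $\varpi=\Omega-\omega$ vanishing at $R_0$ and with $h_2$ and $v_2$ bounded there,*

$$
\frac{I}{4M^3}=1+\frac{24}{5}\zeta^3+O(\zeta^4),\qquad \frac{QM}{J^2}=1+\frac{32}{5}\zeta^3+O(\zeta^4). \tag{20}
$$

*Proof.* Use units with $H=1$, and put

$$
b=3y_1,\qquad s=b-y,\qquad q=y_1^2=\zeta/(1+\zeta).
$$

Then $r^2=1-(b-s)^2$, $R^2=1-q$ and $2M=R^3$, and the envelope is $0<s<2y_1$. Primes now denote $d/ds$. The equations of Chandrasekhar & Miller (1974), as given in equations (4.8), (4.11) and (4.12) of Beltracchi & Posada (2024), read

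$$
r^2(s\varpi''-\varpi')+5ys\varpi'-4b\varpi=0, \tag{21}
$$

$$
\begin{aligned}
v_2'&=-\frac{2h_2}{s}+\frac{2r^4(r^2+ys)}{3s^3}\Big(\varpi'^2+\frac{4b\varpi^2}{r^2s}\Big),\\
h_2'&=\Big(\frac y{r^2}-\frac2s\Big)h_2-\frac{2sv_2}{r^4}+\frac{r^2(2r^4-s^2)}{3s^3}\varpi'^2+\frac{4b(2r^4+s^2)}{3s^4}\varpi^2 .
\end{aligned} \tag{22}
$$

*Moment of inertia.* The solution vanishing at $s=0$ is a multiple of $\sum_{j\ge2}a_js^j$, where $a_2=1$ and

$$
(1-b^2)(j^2-1)a_{j+1}+b(2j^2+j-4)a_j-(j-1)(j+2)a_{j-1}=0 .
$$

Since $s$ and $b$ are $O(q^{1/2})$,

$$
\frac\varpi{s^2}=1-2bs+\frac54s^2-2b^3s+\frac{11}2b^2s^2-\frac{76}{15}bs^3+\frac{35}{24}s^4+O(q^3).
$$

At the surface this gives $\varpi/s^2=1-7q-\frac{124}{15}q^2+O(q^3)$ and $\varpi'/2s=1-8q+O(q^3)$. The angular momentum $J$ is the surface value of $\mathcal J=r^5\varpi'/3s$. Hence

$$
\varpi(R)=\frac{6qJ}{R^5}\Big[1+q-\frac4{15}q^2+O(q^3)\Big]. \tag{23}
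$$

From $\Omega=\varpi(R)+2J/R^3$ we obtain

$$
\frac{4M^3\Omega}{J}=(1-q)^3+3q(1-q)^2\Big(1+q-\frac4{15}q^2\Big)+O(q^4)=1-\frac{24}5q^3+O(q^4).
$$

*Quadrupole moment.* Equation (21) is equivalent to $\mathcal J'=4br^3\varpi/3s^2$. In terms of $\Sigma=s^2h_2/r-2\mathcal J\varpi$, the system (22) therefore becomes

$$
\begin{aligned}
\Sigma'&=-\frac{2s^3v_2}{r^5}-\frac{rs\varpi'^2}{3}+\frac{4b\varpi^2}{3r},\\
v_2'&=-\frac{2r\Sigma}{s^3}+2r\Big(\frac{\mathcal J\varpi}{s^2}\Big)'+\frac{2y(\mathcal J\varpi)'}{rs}.
\end{aligned} \tag{24}
$$

The bounded solutions have $\Sigma(0)=0$. They solve a Volterra equation and depend affinely on $v_2(0)$.

The exterior solution (Hartle & Thorne 1968) has $Q=J^2/M+\frac85BM^3$, where $B$ is the coefficient of the Legendre functions of the second kind. Expanding those functions at the surface gives

$$
h_2(R)=\frac{(3-q)J^2}{R^6}+\frac{B}{2q}\,[1+O(q)],\qquad v_2(R)=-\frac{J^2}{R^4}+O(B/q).
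$$

In our normalization $J=\frac23[1-\frac{21}2q+O(q^2)]$. With (23), the exterior value of $\Sigma$ is

$$
\Sigma(R)=\frac{16q^2}{9}\Big[-1+\frac{213}{10}q+O(q^2)\Big]+2B\,[1+O(q)]. \tag{25}
$$

Inside, $\mathcal J\varpi=\frac23s^2[1-\frac52b^2+\frac54s^2+O(q^2)]$. First take the bounded solution with $v_2(R)=-J^2/R^4=-\frac49(1-19q)+O(q^2)$. At leading order, (24) gives $\Sigma=-s^4/9$ and $v_2'=\frac83b+\frac89s$. At the next order,

$$
\begin{aligned}
v_2&=-\tfrac49-\tfrac{28}3q+\tfrac83bs+\tfrac49s^2+O(q^2),\\
\Sigma'&=\tfrac19s^3\big[-4+402q-16bs-42s^2+O(q^2)\big].
\end{aligned}
$$

Restoring the term $O(B/q)$ in $v_2(R)$ changes $\Sigma(R)$ by $O(qB)$. The interior value is thus

$$
\Sigma(R)=\frac{16q^2}{9}\Big[-1+\frac{533}{10}q+O(q^2)\Big]+O(qB). \tag{26}
$$

Equating (25) and (26) gives $B=64J^2q^3[1+O(q)]$. Since $M=\frac12+O(q)$, the second formula in (20) follows. ∎

At $R/2M=1.01$, equation (20) gives $I/MR^2\simeq0.9803$ and $QM/J^2\simeq1.000006$. Beltracchi & Posada tabulate $0.9803$ and $1.0000$.

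### 5.4 The core

The same equations show that the obstruction found by Beltracchi, Gondolo & Mottola (2022) at $\zeta=0$ persists for small positive $\zeta$.

**Proposition 4.** *In Hartle's approximation, for small $\zeta$ and $J\ne0$, the envelope of Theorem 3 cannot be joined with continuous induced metric to a homogeneous, uniformly rotating core that has a regular centre, timelike flow, and bounded $h_2$ and $v_2$.*

*Proof.* In the core, $s<0$ and $y>b$. Timelike flow requires $\varpi(R_0)=0$, so $\varpi=O(s^2)$.

Divide (21) by $s$ to obtain an elliptic operator, for which the centre is an interior point in five dimensions. Acting on $|s|$, this operator gives $r^2/s-(5y-4b)<0$. So $\varpi/|s|$ has no positive maximum or negative minimum in the core. As it vanishes at $R_0$, we conclude that $\varpi\equiv0$.

Equation (24) now gives

$$
(\Sigma v_2)'=-\frac{2s^3v_2^2}{r^5}-\frac{2r\Sigma^2}{s^3}\ge0 .
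$$

The product $\Sigma v_2$ vanishes at a regular centre and at $R_0$. Hence $h_2=v_2=0$, and the boundary of the core is round.

The inner surface of the envelope has a metric proportional to $[1+2(v_2-h_2)P_2(\cos\theta)](d\theta^2+\sin^2\theta\,d\phi^2)$. There $v_2-h_2=-\frac{16}9+O(q)$ in the normalization above, so it is not round. ∎

## 6 Concluding remarks

The Kerr limit of the super-compact Schwarzschild star does not depend on slow rotation. Exact envelopes exist at every subextremal spin, and their angular velocity and multipole moments satisfy the Kerr relations up to $O(\zeta^{3-\gamma})$. The rate comes from the explicit layer (15), which accommodates the fluid through order $\zeta^2$ without changing the exterior. For slow rotation the next order does not cancel, and its coefficients are $24/5$ for $I$ and $32/5$ for $Q$.

These results concern the envelope and the exterior, and they hold whatever lies below the surface of infinite pressure. They do not provide a regular source for the Kerr metric: by Proposition 4, a core must be singular or differ from a uniformly rotating homogeneous fluid. We have not proved uniqueness of the nonlinear envelopes or the endpoint $\gamma=0$ at finite spin, and the extreme case remains open.

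## References

- Andréasson H., Kunze M., Rein G., 2014, Commun. Math. Phys., 329, 787
- Bardeen J. M., Wagoner R. V., 1971, ApJ, 167, 359
- Beltracchi P., Gondolo P., Mottola E., 2022, Phys. Rev. D, 105, 024002 (arXiv:2107.00762)
- Beltracchi P., Posada C., 2024, Class. Quantum Grav., 41, 045001 (arXiv:2305.09544)
- Bonazzola S., Gourgoulhon E., Salgado M., Marck J.-A., 1993, A&A, 278, 421
- Carter B., 1971, Phys. Rev. Lett., 26, 331
- Chandrasekhar S., Miller J. C., 1974, MNRAS, 167, 63
- Chodosh O., Shlapentokh-Rothman Y., 2017, Commun. Math. Phys., 356, 1155 (arXiv:1510.08025)
- Danielsson U., Giri S., 2026, arXiv:2612.06195
- Fodor G., Hoenselaers C., Perjés Z., 1989, J. Math. Phys., 30, 2252
- Hartle J. B., 1967, ApJ, 150, 1005
- Hartle J. B., Thorne K. S., 1968, ApJ, 153, 807
- Ilijić S., DeBenedictis A., 2023, arXiv:2309.00551
- Jabiri F.-E., 2022, arXiv:2202.10245
- Landau L. D., Lifshitz E. M., 1975, The Classical Theory of Fields, 4th edn. Pergamon, Oxford
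- Mazur P. O., Mottola E., 2004, Proc. Natl. Acad. Sci., 101, 9545
- Mazur P. O., Mottola E., 2015, Class. Quantum Grav., 32, 215024 (arXiv:1501.03806)
- Meinel R., 2006, Class. Quantum Grav., 23, 1359 (arXiv:gr-qc/0506130)
- Posada C., 2017, MNRAS, 468, 2128 (arXiv:1612.05290)
- Rutkowski M., Rostworowski A., 2021, Phys. Rev. D, 104, 084041 (arXiv:2009.12504)
- Simon W., Beig R., 1983, J. Math. Phys., 24, 1163
- Weinstein G., 1990, Commun. Pure Appl. Math., 43, 903
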